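\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=2.4cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\DeclareMathOperator{\States}{States}
\DeclareMathOperator{\Pair}{Pair}
\DeclareMathOperator{\MLQ}{MLQ}
\DeclareMathOperator{\OMLQ}{OMLQ}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\out}{out}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\KK}{\mathbb K}
\newcommand{\cI}{\mathcal I}
\newcommand{\ci}{{\circ}}
\newcommand{\sq}{{\scriptstyle\square}}
\newcommand{\op}{\text{\texttt{(}}}
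\newcommand{\cl}{\text{\texttt{)}}}

\title{Type $C$ multiline queues and the open-boundary TASEP\\ with arbitrary boundary rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mandelshtam and Valencia-Porras showed that type $C$ multiline queues compute the stationary distribution of the multispecies open-boundary TASEP when the boundary rates $\alpha$ and $\beta$ equal $1$, and they left general rates open. We give a multiline queue formula for all $\alpha,\beta>0$ and every rank. It keeps their pairing algorithm and allows rows with unmatched columns, weighted by $\alpha^{-1}-1$ and $\beta^{-1}-1$. These weights can be negative, but we prove that all signs cancel: every stationary weight is a polynomial in $\alpha^{-1}$ and $\beta^{-1}$ with nonnegative integer coefficients, whose sum is the number of type $C$ multiline queues projecting to the state. The proof uses a second formula, by divided differences in the jump rates, which identifies the stationary weights with equivariant multiplicities.
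\end{abstract}

\section{Introduction}

A state of the \emph{rank $L$ open-boundary TASEP} is a word $\mu=(\mu_1,\dots,\mu_n)$ in the letters $\bar L<\dots<\bar1<0<1<\dots<L$, where $\bar j=-j$. Adjacent letters in decreasing order are exchanged at rate $1$. A negative letter at site $1$ changes sign at rate $\alpha$, and a positive letter at site $n$ changes sign at rate $\beta$. The absolute values of the letters are conserved and form a partition $\lambda$. This is the case $t=\gamma=\delta=0$ of the multispecies open ASEP, whose partition function is a specialized Koornwinder polynomial \cite{CGGW}.

In rank one, the stationary distribution $\pi$ is given by the matrix ansatz \cite{DEHP,Arita} and by several families of objects with monomial weights in the rates \cite{DS,CMW17}. In higher rank, Mandelshtam and Valencia-Porras \cite{MVP} constructed type $C$ analogues of the multiline queues of Ferrari and Martin \cite{FM}. They proved that, for $\alpha=\beta=1$, the probability $\pi(\mu)$ is proportional to the number of queues projecting to $\mu$, and they posed the case of general $\alpha,\beta$ as an open problem.

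Expansions valid for all parameters come from the alcove walk formulas of Ram--Yip and Orr--Shimozono \cite{RY,OS}, which Colmenarejo, Gagnon and Ram recently compressed to sums over set-valued tableaux \cite{CGR}. Their terms contain factors whose signs depend on the boundary rates, so they do not give the positivity seen in rank one.

We prove two results. First, for every $\lambda$ and all $\alpha,\beta>0$,
\begin{equation}\label{eq:intro}
 \pi(\mu)\ \propto\ F_\mu=\sum_{\proj(M)=\mu}(\alpha^{-1}-1)^{p(M)}(\beta^{-1}-1)^{q(M)}
\end{equation}
(Theorem~\ref{thm:formula}). Here $M$ runs over \emph{open multiline queues}, $\proj$ is the pairing algorithm of \cite{MVP}, and $p(M),q(M)$ count unmatched columns. At $\alpha=\beta=1$ only the queues of \cite{MVP} survive, and we recover their formula with a new proof. We expect that \eqref{eq:intro} could also be extracted from alcove walks at $t=0$, but our argument does not use them.

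The terms of \eqref{eq:intro} are nonnegative for $\alpha,\beta\le1$. Our second and main result is that
\begin{equation}\label{eq:intropos}
 F_\mu\in\NN[\alpha^{-1},\beta^{-1}]
\end{equation}
(Theorem~\ref{thm:positive}). Consequently the original queues of \cite{MVP}, with the original projection, admit monomial weights that give $\pi$ for all $\alpha,\beta>0$. Formula \eqref{eq:intro} determines how many queues in each fiber receive each weight. We do not obtain a natural rule for the weight of an individual queue, and we do not treat nonzero $t,\gamma,\delta$.

The cancellations behind \eqref{eq:intropos} involve several rows of a queue at once (Example~\ref{ex:21}), so we prove it by a different method. We give each particle of the highest species its own jump rate. Splitting that species in two then amounts to applying divided differences in these rates. This operation preserves the class of equivariant multiplicities of varieties stable under an Iwahori group, and such multiplicities are positive.

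Statement \eqref{eq:intropos} is an open-boundary counterpart of the monomial positivity conjectured by Lam and Williams \cite{LW} for the inhomogeneous TASEP on a ring and established in \cite{AL,AM}. Schubert positivity on the ring is the subject of the recent preprint \cite{SP}, on which we do not rely. Jump rates that are sums of two particle parameters appear in Cantini's work \cite{Cantini}, and the use of multidegrees to describe a stationary distribution follows the example of the Brauer loop model \cite{KZJ}.

Section~\ref{sec:prelim} recalls the Markov chain, the pairing rule and equivariant multiplicities. Section~\ref{sec:queues} defines open multiline queues and proves \eqref{eq:intro}. Section~\ref{sec:positive} proves \eqref{eq:intropos} and ends with a comparison with rank one.

\section{Preliminaries}\label{sec:prelim}

\subsection{The open-boundary multispecies TASEP}

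Let $\lambda=(\lambda_1\ge\dots\ge\lambda_n\ge0)$ with $L=\lambda_1\ge1$, let $\lambda'$ be its conjugate, and let $\States(\lambda,n)$ be the set of its signed rearrangements. For $1\le i<n$, let $\sigma_i$ put the entries $\mu_i,\mu_{i+1}$ in weakly increasing order. Let $\sigma_0$ replace $\mu_1$ by $|\mu_1|$, and let $\sigma_n$ replace $\mu_n$ by $-|\mu_n|$. All maps on states are extended linearly to formal sums of states. Note that $\sigma_i^2=\sigma_i$.

\begin{definition}
The \emph{open-boundary TASEP} on $\States(\lambda,n)$ has the \emph{moves} $\mu\to\sigma_i\mu\ne\mu$, with rates $r_0=\alpha$, $r_n=\beta$ and $r_1=\dots=r_{n-1}=1$.
\end{definition}

The balance equation for $F=\sum_\mu F_\mu\,\mu$ is
\begin{equation}\label{eq:balance}
 \sum_{i=0}^n r_i(1-\sigma_i)F=0 .
\end{equation}
Moves with $i\ge1$ decrease $\sum_j(n+1-j)\mu_j$, so they lead from any state to the unique weakly increasing state with nonpositive entries. Hence the chain has a single closed class, and the solutions of \eqref{eq:balance} are the multiples of $\pi$.

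Call $\lambda$ \emph{packed} if each of $1,\dots,L$ occurs in it. Renumbering the nonzero species in increasing order makes any $\lambda$ packed and does not change the chain.

\subsection{Type $C$ pairing}

Place $1,\dots,n,\bar n,\dots,\bar1$ on a cycle in this order, and let $S,U$ be subsets with $|U|\le|S|$. Pair each element of $U$ in turn with the nearest unused element of $S$ weakly preceding it. This is cyclic parenthesis matching. The elements used form a set $\Pair(S,U)$ of size $|U|$, independent of the order, and
\begin{equation}\label{eq:pair}
 \Pair(S,U)=\{p\in S:\ |U\cap[p,q]|\ge|S\cap[p,q]|\text{ for some cyclic interval }[p,q]\}.
\end{equation}
Since $|U|\le|S|$, we may allow intervals that wrap several times, counting with multiplicity.

A state $\mu$ is determined by its level sets $\mu^{\ge\ell}=\{i:\mu_i\ge\ell\}\cup\{\bar i:\mu_i\le-\ell\}$, for $\ell\ge1$. A \emph{signed row} is a word $S\in\{1,0,-1\}^n$, identified with $S^{\ge1}$. For states $\nu$ with at most $|S|$ nonzero entries and $\tau$ with exactly $|S|$ nonzero entries, define states $\phi_S\nu$ and $\psi_S\tau$ by
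\[
 (\phi_S\nu)^{\ge1}=S,\qquad(\phi_S\nu)^{\ge\ell+1}=\Pair(S,\nu^{\ge\ell}),\qquad
 (\psi_S\tau)^{\ge\ell}=\Pair(S,\tau^{\ge\ell}).
\]
These are the two steps of the queueing procedure of \cite{MVP}. Put $\varepsilon_i(S)=S_i-S_{i+1}$ for $0\le i\le n$, where $S_0=S_{n+1}=0$.

\begin{lemma}\label{lem:sort}
If $\varepsilon_i(S)\ge0$, then $\sigma_i\phi_S=\phi_{\sigma_iS}\,\sigma_i$ and $\sigma_i\psi_S=\psi_{\sigma_iS}\,\sigma_i$.
\end{lemma}

\begin{proof}
Let $p^+$ be the successor of $p$ on the cycle. Let $\rho$ be the map on subsets that replaces $p$ by $p^+$ when $p$ is present and $p^+$ is absent. On level sets, $\sigma_i$ acts by two such maps, at $p=i$ and $p=\overline{i+1}$, if $1\le i<n$. It acts by one such map, at $p=\bar1$ or $p=n$, if $i=0$ or $i=n$. In each case $\varepsilon_i(S)\ge0$ ensures that $p^+\in S$ implies $p\in S$. It suffices to prove $\Pair(\rho S,\rho U)=\rho\Pair(S,U)$ under this condition.

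Let $d$ be either $1_U-1_S$ or $1_{\rho U}-1_{\rho S}$. In both cases $d(p)>0$ implies $d(p^+)\ge0$. So when \eqref{eq:pair} is tested for an element other than $p,p^+$, intervals ending at $p$ can be ignored. The two functions have the same sum on every other interval starting at that element. The two paired sets therefore agree outside $\{p,p^+\}$, and they have equally many elements inside it.

It remains to see that if $p\in\Pair(\rho S,\rho U)$, then $p^+$ is in this set too. We have $p^+\in\rho S$. If $p\in\rho U$, then $p^+\in\rho U$ and we are done. Otherwise, deleting $p$ from an interval witnessing \eqref{eq:pair} for $p$ gives a witness for $p^+$.
\end{proof}

\subsection{Equivariant multiplicities}

Let a torus $T$ act on a finite-dimensional complex vector space $E$ with all weights in an open half-space. We write weights additively. The \emph{equivariant multiplicity} $\epsilon(X)$ of a $T$-stable irreducible closed subvariety $X\subseteq E$ is its multidegree divided by the product of the weights of $E$. We use the following standard facts \cite{Joseph,Brion}, \cite[Section 1.7]{KM}.

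\begin{itemize}
\item[(M1)] $\epsilon(X)$ is unchanged when $E$ is enlarged, is multiplicative on products, and is compatible with restriction to a subtorus that retains the half-space condition. For a linear subspace it is the product of the reciprocals of its weights.
\item[(M2)] $\epsilon(X)$ is a sum of products of reciprocals of weights of $E$.
\item[(M3)] If a coordinate of $E$ of weight $\chi$ does not vanish identically on $X$, then $\chi\,\epsilon(X)=\sum m_Y\epsilon(Y)$. The sum is over the components $Y$ of its zero locus in $X$, and the $m_Y$ are positive integers.
\item[(M4)] Suppose that $GL_2\times T'$ acts on $E$, and that $T$ is the product of the torus $T'$ and the diagonal torus of $GL_2$, with characters $x_1,x_2$. Let $B$ be the stabilizer of the line of weight $x_2$ in $\mathbb C^2$. If $X$ is $B$-stable, then $GL_2\cdot X$ is closed and
\[
 \frac{\epsilon(X)-\epsilon(X)|_{x_1\leftrightarrow x_2}}{x_1-x_2}=d\,\epsilon(GL_2\cdot X).
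\]
Here $d\in\NN$ is the degree of $GL_2\times^BX\to GL_2\cdot X$, taken to be $0$ if this map is not generically finite.
\end{itemize}
Fact (M2) comes from Gr\"obner degeneration to coordinate subspaces, and (M4) is localization on $GL_2/B$.

\section{Open multiline queues}\label{sec:queues}

Throughout, $a=\alpha^{-1}-1$ and $b=\beta^{-1}-1$.

\subsection{Open rows and the projection map}

Let $B$ (bottom) and $T$ (top) be signed rows with the same zero entries. Encode the pair by a word $Q$, writing $\ci$, $\sq$, $\op$, $\cl$, $0$ when $(B_i,T_i)$ equals $(1,1)$, $(-1,-1)$, $(1,-1)$, $(-1,1)$, $(0,0)$, respectively. To \emph{reduce} $Q$, delete all letters $\ci$ and $\sq$, and then repeatedly delete adjacent pairs $\op\cl$.

\begin{definition}
The pair $Q=(B,T)$ is an \emph{open row} if its reduced word has the form $\cl^{p}\,0^{r}\,\op^{q}$. Its \emph{size} is $n-r$ and its \emph{weight} is $\wt(Q)=a^pb^q$. Let $Z_{k,n}$ be the total weight of the open rows of size $k$.
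\end{definition}

The open rows with $p=q=0$ are the type $C$ rows of \cite{MVP}.

\begin{definition}
An \emph{open multiline queue} of shape $\lambda$ is a tuple $M=(Q_1,\dots,Q_L)$, where $Q_j=(B_j,T_j)$ is an open row of size $\lambda'_j$. Its weight and projection are
\[
 \wt(M)=\prod_j\wt(Q_j),\qquad
 \proj(M)=\psi_{B_1}\phi_{T_1}\cdots\psi_{B_L}\phi_{T_L}(0,\dots,0).
\]
Write $\OMLQ(\lambda,n)$ for the set of these queues and $\MLQ_C(\lambda,n)$ for the subset in which every row has $p=q=0$. Put $F_\mu=\sum_{\proj(M)=\mu}\wt(M)$, summed over $\OMLQ(\lambda,n)$.
\end{definition}

\begin{example}\label{ex:21}
Let $\lambda=(2,1)$, $n=2$ and $\mu=(2,\bar1)$. The rows $Q_2$ with $B_2=\{1\},\{2\},\{\bar2\},\{\bar1\}$ have total weights $1$, $1+b$, $1$, $1+a$. The projection is $\mu$ in three cases: $Q_1=\ci\sq$ with $B_2=\{1\}$ or $\{2\}$; $Q_1=\op\cl$ with $B_2=\{2\}$ or $\{\bar2\}$; and $Q_1=\ci\cl$ with any $B_2$. Hence
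\[
 F_{(2,\bar1)}=(2+b)+(2+b)+a(4+a+b)=(\alpha^{-1}+\beta^{-1})(1+\alpha^{-1}).
\]
For fixed $B_2=\{\bar1\}$, the rows $Q_1$ contribute only $a$, which is negative for $\alpha>1$. So positivity cannot be checked one row at a time.
\end{example}

\subsection{The stationary distribution}

We verify the $t=0$ case of the exchange relations of \cite{CGGW}. In the bulk, our grouping of rows follows the crystal strings used in \cite{MVP}.

Let $z_1,\dots,z_n$ be variables. Let $s_i$ exchange $z_i$ and $z_{i+1}$ for $1\le i<n$, and let $s_0$ and $s_n$ invert $z_1$ and $z_n$, respectively. Put
\[
 \xi_0=z_1^{-1}+a,\qquad \xi_i=z_i\quad(1\le i<n),\qquad \xi_n=z_n+b.
\]
A formal sum $f$ of states with Laurent polynomial coefficients is \emph{$i$-good} if
\begin{equation}\label{eq:good}
 f=u+\xi_iv,\qquad \sigma_iu=u,\qquad\sigma_iv=0,
\end{equation}
where $u$ and $v$ have $s_i$-invariant Laurent polynomial coefficients. Define
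\[
 \Phi_k=\sum_{Q=(B,T)\text{ open of size }k}\wt(Q)\,z^{(B+T)/2}\,\psi_B\phi_T,\qquad
 \sum_\mu f_\mu\,\mu=\Phi_{\lambda'_1}\cdots\Phi_{\lambda'_L}(0,\dots,0).
\]
Thus $F_\mu=f_\mu(1,\dots,1)$.

\begin{prop}\label{prop:good}
The sum $\sum_\mu f_\mu\,\mu$ is $i$-good for every $0\le i\le n$.
\end{prop}

\begin{proof}
The zero state is $i$-good, so we show that $\Phi_k$ preserves this property. Write $\sigma=\sigma_i$ and $\xi=\xi_i$, and let $f$ be as in \eqref{eq:good}. If $w$ has invariant coefficients and $c/\xi$ and $c+c'$ are invariant Laurent polynomials, then
\begin{equation}\label{eq:test}
 (c+c'\sigma)w=(c+c')\sigma w+c(1-\sigma)w\quad\text{is $i$-good.}
\end{equation}

If $\varepsilon_i(S)=0$, write $\phi_0$ for $\phi_S$. It commutes with $\sigma$ by Lemma~\ref{lem:sort}, so it preserves $i$-goodness. If $\varepsilon_i(S)>0$, write $\phi_+=\phi_S$ and $\phi_-=\phi_{\sigma S}$. Then
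\begin{equation}\label{eq:pm}
 \phi_-\sigma=\sigma\phi_+,\qquad\sigma\phi_-=\phi_-,\qquad\phi_+\sigma=\phi_+.
\end{equation}
The first relation is Lemma~\ref{lem:sort}. The second holds because $\sigma$ fixes all states with sign pattern $\sigma S$. For the third, the first gives $\sigma\phi_+\sigma=\sigma\phi_+$, and $\sigma$ is injective on states with sign pattern $S$. We use the same notation for $\psi$. The pair $(\psi_+\phi_+,\psi_-\phi_-)$ also satisfies \eqref{eq:pm}.

Since $\phi_+v=0$, the sum $\psi_-\phi_+f=\psi_-\phi_+u$ has invariant coefficients and is fixed by $\sigma$. So $\psi_-\phi_+$ preserves $i$-goodness.

\emph{The bulk.} Let $1\le i<n$. For any pair satisfying \eqref{eq:pm}, put $R_\phi=z_i\phi_++z_{i+1}\phi_-$. Then
\[
 R_\phi f=(z_i+z_{i+1}\sigma)\phi_+u+z_iz_{i+1}\phi_-v
\]
is $i$-good by \eqref{eq:test}. Now fix the letters of $Q$ outside sites $i,i+1$. The pairs $\op0$ and $0\cl$ never occur in an open row. The other $23$ pairs fall into the classes below. The reduced word is constant on each class. The right column gives the contribution of the class to $\Phi_k$, up to an invariant factor.
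\[
\begin{array}{ll}
\toprule
\text{classes}&\text{contribution}\\
\midrule
\{\ci\ci\},\ \{\sq\sq\},\ \{\op\op\},\ \{\cl\cl\},\ \{00\}&\psi_0\phi_0\\
\{\cl\op\},\ \{\cl0\},\ \{0\op\}&\psi_-\phi_+\\
\{\ci\op\,,\ \op\ci\},\ \{\cl\sq\,,\ \sq\cl\}&\psi_0R_\phi\\
\{\ci\cl\,,\ \cl\ci\},\ \{\op\sq\,,\ \sq\op\}&R_\psi\phi_0\\
\{\ci0\,,\ 0\ci\},\ \{0\sq\,,\ \sq0\}&R_{\psi\phi}\\
\{\ci\sq\,,\ \op\cl\,,\ \sq\ci\}&R_\psi R_\phi-z_iz_{i+1}\psi_-\phi_+\\
\bottomrule
\end{array}
\]
Each contribution preserves $i$-goodness.

\emph{The boundaries.} Let $i=n$ and $z=z_n$, and fix the first $n-1$ letters. A last letter $0$ contributes a multiple of $\psi_0\phi_0$, and a last letter $\cl$ contributes a multiple of $\psi_-\phi_+$. The last letters $\ci,\op,\sq$ give open rows simultaneously, with weights in the ratio $1:b:1$. Together they contribute a multiple of
\[
 K=z\psi_+\phi_++b\,\psi_+\phi_-+z^{-1}\psi_-\phi_-.
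\]
By \eqref{eq:pm},
\[
 Kf=(z+b+z^{-1}\sigma)\psi_+\phi_+u+(z+b)(b+z^{-1}\sigma)\psi_+\phi_-v,
\]
and both terms are $n$-good by \eqref{eq:test}. For $i=0$ the same computation applies with $z=z_1^{-1}$, with $a$ in place of $b$, and with the exchanges $\ci\leftrightarrow\sq$ and $\op\leftrightarrow\cl$.
\end{proof}

\begin{lemma}\label{lem:normal}
If $\lambda$ is packed, then $F_\lambda=1$ when $\lambda_n=0$, and $F_\lambda=\beta^{-n}$ when $\lambda_n=1$.
\end{lemma}

\begin{proof}
In \eqref{eq:good}, $u$ vanishes on states moved by $\sigma_i$. Also $v=(1-\sigma_i)v$ vanishes on states with $\mu_i=\mu_{i+1}$, where $\mu_{n+1}=0$. Since $\lambda_i-\lambda_{i+1}\in\{0,1\}$, it follows that $z^{-\lambda}f_\lambda$ is symmetric in $z_1,\dots,z_n$.

If $\lambda_n=0$, put $g=z^{-\lambda}f_\lambda$. If $\lambda_n=1$, then $f_\lambda/(z_n+b)$ is an $s_n$-invariant Laurent polynomial, and we put $g=z^{-\lambda}f_\lambda\prod_iz_i/(z_i+b)$. In both cases $g$ is a Laurent polynomial invariant under $s_1,\dots,s_n$. It has no positive powers of $z_1$, because $f_\lambda$ has degree at most $L$ in $z_1$. So $g$ is constant, and it equals the coefficient of $z^\lambda$ in $f_\lambda$. Only the queue with $B_j=T_j=\{1,\dots,\lambda'_j\}$ has monomial $z^\lambda$. It has weight $1$ and projects to $\lambda$, so $g=1$.
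\end{proof}

\begin{theorem}\label{thm:formula}
For every $\lambda$ and all $\alpha,\beta>0$, the stationary distribution of the open-boundary TASEP on $\States(\lambda,n)$ is
\[
 \pi(\mu)=\frac1{Z_{\lambda'_1,n}\cdots Z_{\lambda'_L,n}}\sum_{\substack{M\in\OMLQ(\lambda,n)\\ \proj(M)=\mu}}\wt(M).
\]
\end{theorem}

\begin{proof}
Let $f=\sum f_\mu\,\mu$ and $F=f(1,\dots,1)$. Put $\theta_i=\partial/\partial z_i$ and $\theta_0=\theta_{n+1}=0$. At $z=(1,\dots,1)$, the derivation $\theta_i-\theta_{i+1}$ vanishes on $s_i$-invariant functions and takes the value $1$ on $\xi_i$. At this point $\xi_i=1/r_i$, so \eqref{eq:good} gives
\[
 (\theta_i-\theta_{i+1})f=v=r_i(1-\sigma_i)F.
\]
Summing over $i$ gives \eqref{eq:balance}, so $F$ is a multiple of $\pi$. Its entries sum to $\prod_jZ_{\lambda'_j,n}$. For $\lambda=(1^k)$ we have $F\ne0$ by Lemma~\ref{lem:normal}, so every $Z_{k,n}$ is nonzero.
\end{proof}

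For $\alpha,\beta\le1$, one can therefore sample $\pi$ exactly by choosing $L$ independent weighted open rows and pairing them.

\section{Positivity for all boundary rates}\label{sec:positive}

Until Section~\ref{sec:end}, all states belong to packed partitions.

\subsection{A recursion in the jump rates}

Let $N=2n+2$. We draw a state $\mu$ of rank $L$ on $\ZZ/N$, with $\mu_s$ at position $s$ and $\mu_{-s}=-\mu_s$ at position $-s$, for $1\le s\le n$. The positions $0$ and $n+1$ are \emph{walls}. The \emph{leaders} are the positions holding $L$. We list them as $P_1<\dots<P_m<P_1+N$ and put $P_{i+m}=P_i+N$. All positions other than the $\pm P_i$, including the walls, are \emph{passive}. Leaders move forward and keep their cyclic order. Leader $i$ is \emph{blocked} if $P_{i+1}=P_i+1$.

Attach to leader $i$ a variable $x_i$ that travels with it, with indices modulo $m$. Let $h,\kappa_0,\kappa_1$ be further variables. For passive $j$ put $y_0=\kappa_0$, $y_{n+1}=\kappa_1$, and $y_j=h$ otherwise. The \emph{parameter} of a site $s$ is $x_i$ if $s\equiv\pm P_i$, and is $h$ otherwise. The \emph{generalized rate} $r(\mu'\to\mu)$ of a bulk move is the sum of the parameters of its two sites. For a left or right boundary move it is the parameter of the site plus $\kappa_0$ or $\kappa_1$, respectively. We recover the TASEP at
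\begin{equation}\label{eq:special}
 x_i=h=\tfrac12,\qquad\kappa_0=\alpha-\tfrac12,\qquad\kappa_1=\beta-\tfrac12.
\end{equation}
We define rational functions $\Psi(\mu)=\Psi(\mu;x)$ by induction on the rank. The first step is an inhomogeneous form of the matrix ansatz \cite{DEHP,Arita}.

\begin{definition}[Rank one]\label{def:base}
On functions of $\zeta$, let
\[
 D(x)f=\frac{f(\zeta)-f(x)}{x-\zeta},\qquad E(x)f=\frac{f(\zeta)}{\zeta+x}.
\]
The zeros cut $\mu$ into possibly empty \emph{chambers}. For a chamber between passive positions $j<j'$ in $[0,n+1]$, put $p=y_j$ and $q=y_{j'}$. Let $W$ be the product, from left to right, of $D(x)$ for each $1$ and $E(x)$ for each $\bar1$ in the chamber, where $x$ is the parameter of the site. Define
\[
 \Psi(\mu)=\prod_{\text{chambers}}(p+q)\Big(W\frac1{\zeta+q}\Big)\Big|_{\zeta=p}.
\]
\end{definition}

Now let $L\ge2$, and let $\nu$ be obtained from $\mu$ by replacing $\pm L$ with $\pm(L-1)$. In every inductive step, $P_i$, $x_i$, and the words leader, blocked and passive refer to $\nu$ unless stated otherwise. Let $J=\{i\in\ZZ/m:\mu_{P_i}=L-1\}$, which is nonempty.

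A \emph{routing} is a choice of $\zeta_i,x'_i\in\{x_1,\dots,x_m\}$, for $i\in\ZZ/m$, such that
\[
 \{\zeta_i,x'_i\}=\{\zeta_{i-1},x_i\}\text{ as multisets for all }i,\qquad\zeta_i=x_i\text{ for }i\in J.
\]
There are $2^{m-|J|}$ routings. In each of them $x'$ is a permutation of $x$, and $x'_i\ne\zeta_i$ for $i\notin J$. For every $i$,
\begin{equation}\label{eq:dich}
 \text{either}\quad(x_i,\zeta_i)=(x'_i,\zeta_{i-1}),\qquad\text{or}\quad x_i=\zeta_i\text{ and }x'_i=\zeta_{i-1}.
\end{equation}
Hence, for any $y$,
\begin{equation}\label{eq:ratio}
 \frac{\zeta_i+y}{x_i+y}=\frac{\zeta_{i-1}+y}{x'_i+y}.
\end{equation}
Call the open interval $(P_i,P_{i+1})$ modulo $N$ \emph{arc $i$}, and put $\zeta(u)=\zeta_i$ for $u$ in arc $i$. The leaders occupy $m$ sites of $[1,n]$. Choose a real point $g$ in each of the $m-1$ open \emph{gaps} between consecutive such sites. The \emph{value} $\zeta(g)+\zeta(-g)$ of a gap does not depend on this choice. Set
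\begin{equation}\label{eq:G}
 G(\nu)=\prod_{j\text{ passive}}\frac1{\zeta(j)+y_j}\ \prod_{i=1}^m\frac{\zeta_i+\zeta(-P_i)}{x_i+\zeta(-P_i)}\ \prod_{\text{gaps }g}\frac1{\zeta(g)+\zeta(-g)}.
\end{equation}

\begin{definition}[Higher rank]\label{def:step}
Put
\begin{equation}\label{eq:step}
 \widetilde\Psi(\mu)=\sum_{\text{routings}}\ \prod_{i\notin J}\frac1{x'_i-\zeta_i}\ \prod_{i\in J}\frac1{\zeta_{i-1}+h}\ G(\nu)\,\Psi(\nu;x'),
\end{equation}
and obtain $\Psi(\mu)$ by setting $x_i=h$ for all $i\in J$.
\end{definition}

The next subsection shows, by induction, that this substitution meets no pole.

\begin{example}
For $\mu=(2,\bar1)$ we have $P_1=1$, $P_2=4$ and $J=\{2\}$. Then
\[
 \widetilde\Psi(\mu)=\frac1{(x_1+x_2)^2(x_2+\kappa_0)}\sum_{\{\zeta,x'\}=\{x_1,x_2\}}
 \frac1{(x'-\zeta)(\zeta+h)(\zeta+\kappa_1)}\Big(\frac1{x'+\kappa_1}+\frac1{\zeta+\kappa_0}\Big).
\]
At \eqref{eq:special} this equals $(\alpha\beta)^{-1}F_{(2,\bar1)}$, with $F_{(2,\bar1)}$ as in Example~\ref{ex:21}.
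\end{example}

\subsection{The recursion as an equivariant multiplicity}

Let $\KK=\mathbb C((\mathsf s))$ and $V=\KK^m$, with basis $e_1,\dots,e_m$, and put $e_{r+m}=\mathsf se_r$ for $r\in\ZZ$. Let $V_r$ be the closed $\mathbb C$-span of the $e_{r'}$ with $r'\ge r$. The \emph{Iwahori group} $\cI\subset GL_m(\KK)$ is the stabilizer of all the $V_r$. It acts on
\[
 \mathbb E=\bigoplus_jV^{(j)}\oplus\textstyle\bigwedge^2_\KK V,
\]
which has one copy $V^{(j)}$ of $V$, called \emph{column $j$}, for each passive position. Here $j$ is an integer representative of the position. A torus $T$ with independent characters $x_1,\dots,x_m,h,\kappa_0,\kappa_1$ acts on $e_r^{(j)}$ with weight $x_r+y_j$, and on $e_r\wedge e_{r'}$ with weight $x_r+x_{r'}$.

Let $\mathbf Q=(Q_r)$ be a weakly increasing integer sequence with $Q_{r+m}=Q_r+N$. Let $E_{\mathbf Q}$ be the quotient of $\mathbb E$ by the closed span of
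\[
 e_r^{(j)}\quad(Q_r\ge j)\qquad\text{and}\qquad e_r\wedge e_{r'}\quad(Q_r+Q_{r'}\ge0).
\]
This span is $\cI$-stable. The kernels of the powers of $\mathsf s$ are finite-dimensional submodules that exhaust $E_{\mathbf Q}$, and $\cI$ acts on each through a connected algebraic group. Shifting the indices $r$ or changing the representatives $j$ gives an isomorphic setup.

A rational function is \emph{effective on $\mathbf Q$} if it is a finite sum of terms $\epsilon(X)$, where each $X$ is stable under $\cI$ and $T$ and lies in a finite-dimensional submodule of $E_{\mathbf Q}\oplus U$. Here $U$ may be any $T$-module with weights in $\{2h,h+\kappa_0,h+\kappa_1\}$, with trivial $\cI$-action. The empty sum is allowed.

\begin{prop}\label{prop:effective}
The function $\Psi(\mu)$ is well defined, and it is effective on the sequence $\mathbf P$ of leaders of $\mu$. Its specialization \eqref{eq:special} lies in $\NN[\alpha^{-1},\beta^{-1}]$.
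\end{prop}

\begin{proof}
Under \eqref{eq:special} every weight becomes $1$, $\alpha$ or $\beta$, so the last claim follows from effectivity and (M2). We prove effectivity by induction on the rank.

\emph{Rank one.} Fix a chamber between $j$ and $j'$. Consider arrays whose rows are indexed by $j$ and the sites holding $1$, and whose columns are indexed by the sites holding $\bar1$ and by $j'$. There is an entry $(c,d)$ whenever $c<d$. Its weight is the sum of the parameters of $c$ and $d$, those of $j,j'$ being $p,q$. Let $Y$ be the closure of the set of arrays of the form $(u_cv_d)$. We claim that
\[
 \epsilon(Y)=\Big(W\frac1{\zeta+q}\Big)\Big|_{\zeta=p}.
\]
Treat the parameter of the first row as an independent variable $\zeta$, and induct on the length of $W$. For the empty word, $Y$ is a line. Otherwise let $Y'$ be the variety for the word with its first letter deleted.

If the first letter is $E(x)$, then $Y=Y'\times\mathbb C$, and (M1) applies. If it is $D(x)$, the first two rows have the same columns, and $GL_2$ acts on these rows. Place $Y'$ so that its first row becomes the second row, and the first row is zero. Then $Y=GL_2\cdot Y'$. The map in (M4) is birational, since the first two entries of the last column generically determine the point of $GL_2/B$. So $\epsilon(Y)=D(x)\epsilon(Y')$, which proves the claim.

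The corner entry $(j,j')$ has weight $p+q$ and does not vanish identically on $Y$. By (M3), the chamber's factor in Definition~\ref{def:base} is a sum of multiplicities of components of the zero locus of this entry in $Y$.

Identify the other entries with basis vectors of $E_{\mathbf P}$ as follows. If $c=P_r$ and $d=-P_{r'}$, then $(c,d)$, $(c,j')$ and $(j,d)$ correspond to $e_r\wedge e_{r'}$, $e_r^{(j')}$ and $e_{r'}^{(-j)}$. Increasing $r$ moves $c$ to the right, and increasing $r'$ moves $d$ to the left. The vector becomes zero in $E_{\mathbf P}$ once the row index passes the column index. So these vectors span a submodule.

On this submodule $\cI$ acts by scaling rows and columns, adding rows to later rows, and adding columns to earlier columns. The row operations do not involve row $j$, and the column operations do not involve column $j'$. These operations preserve $Y$ and the corner entry. By connectedness they preserve each component of the zero locus. Different chambers use different basis vectors, so we may take products by (M1).

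\emph{Higher rank.} Number the leaders of $\nu$ so that $1\in J$. Add to $\mathbb E$ a column $j=P_i$ with $y_j=h$ for each $i\in J$. For $0\le k\le m$, let $\mathbf Q^k$ be the sequence whose terms with indices $1,\dots,m$ are
\[
 P_2,\dots,P_{k+1},\ P_{k+1},\dots,P_m,
\]
where the first block has $k$ terms. Thus $\mathbf Q^0=\mathbf P$, and $\mathbf Q^m$ is $\mathbf P$ with its indices shifted. Let $H_m$ be $\Psi(\nu)$ with the variable $x_r$ attached to leader $r+1$. By induction, $H_m$ is effective on $\mathbf Q^m$; we take the varieties to be zero in the new columns.

Passing from $\mathbf Q^k$ to $\mathbf Q^{k-1}$ lowers the $k$th term from $P_{k+1}$ to $P_k$. The kernel of the surjection $E_{\mathbf Q^{k-1}}\to E_{\mathbf Q^k}$ is finite-dimensional, and the product of its weights is
\[
 \omega_k=\prod_{\substack{\text{columns }j\\ j\in(P_k,P_{k+1}]\bmod N}}(x_k+y_j)
 \prod_{\substack{2\le r\le k\\-P_r\in\text{arc }k}}(x_k+x_{r-1})
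 \prod_{\substack{k<r\le m\\-P_r\in\text{arc }k}}(x_k+x_r).
\]
For $k=m,\dots,1$, define
\[
 H_{k-1}=\begin{cases}H_k/\omega_k&k\in J,\\ \partial_k(H_k/\omega_k)&k\notin J,\end{cases}
 \qquad\partial_kH=\frac{H-H|_{x_{k-1}\leftrightarrow x_k}}{x_{k-1}-x_k}.
\]
If $H_k$ is effective on $\mathbf Q^k$, then taking preimages shows that $H_k/\omega_k$ is effective on $\mathbf Q^{k-1}$. If $k\notin J$, then $k\ge2$ and the terms $k-1$ and $k$ of $\mathbf Q^{k-1}$ coincide. So the stabilizer $\mathcal P$ of the $V_r$ with $r\not\equiv k$ acts on $E_{\mathbf Q^{k-1}}$. We have $\mathcal P=GL_2\cdot\cI$, where $GL_2$ acts on $e_{k-1},e_k$. For $\cI$-stable $X$, the variety $GL_2\cdot X=\mathcal P\cdot X$ is therefore $\cI$-stable. By (M4), $\partial_k$ preserves effectivity. Hence $H_0$ is effective on $\mathbf P$.

We claim that $H_0=\widetilde\Psi(\mu)$. Expanding the divided differences gives one term for each routing, in which $H_k$ and $\omega_k$ are evaluated at $(x'_2,\dots,x'_k,\zeta_k,x_{k+1},\dots,x_m)$. This term agrees with that of \eqref{eq:step}, except that the last two products of \eqref{eq:G} are replaced by
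\begin{equation}\label{eq:skew}
 \prod_{r=2}^m\frac1{x_r^*+\zeta(-P_r)}.
\end{equation}
Here $x_r^*=x_r$ if $-P_r$ lies in one of the arcs $1,\dots,r-1$, and $x_r^*=x'_r$ otherwise.

The first alternative holds exactly when the site of leader $1$ lies ahead of the site of leader $r$, in the direction in which leader $r$ moves. The gap just ahead of leader $r$ then has value $\zeta_r+\zeta(-P_r)$. In the second alternative, the gap just behind it has value $\zeta_{r-1}+\zeta(-P_r)$. By \eqref{eq:ratio}, the $r$th factor of \eqref{eq:skew} is in both cases the $r$th factor of the middle product of \eqref{eq:G}, divided by the value of the gap next to leader $r$ on the side of leader $1$. Every gap arises once in this way, and the middle factor for $r=1$ equals $1$. This proves the claim.

Finally, write $V=V'\oplus V''$, spanned by the $e_r$ with $r\notin J$ and $r\in J$, respectively. Restrict to the Iwahori group of $V'$ and to the subtorus on which $x_i=h$ for $i\in J$. The summands $V'\wedge e_i$, for $i\in J$, become the columns $-P_i$. With the existing columns, these account for all passive positions of $\mu$. The summands $V''^{(j)}$ and $\bigwedge^2V''$ carry the trivial action and have the weights allowed in $U$. By (M1), $\Psi(\mu)$ is well defined and effective.
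\end{proof}

\subsection{The balance equation}

Let $\out(\mu)$ be the sum of the generalized rates of the moves out of $\mu$. In the following statement, leaders are those of $\mu$.

\begin{prop}\label{prop:balance}
\textup{(i)} If leader $i$ is blocked, then $\Psi(\mu)$ is symmetric in $x_i$ and $x_{i+1}$.

\textup{(ii)} We have
\begin{equation}\label{eq:genbal}
 \sum_{\mu'\to\mu}r(\mu'\to\mu)\Psi(\mu')=\Big(\out(\mu)+\sum_{i\text{ blocked}}(x_i-x_{i+1})\Big)\Psi(\mu).
\end{equation}
\end{prop}

The inductive step rests on the fact that $G$ converts the rates $x$ into the rates $x'$.

\begin{lemma}\label{lem:gauge}
Fix a routing and a move $\nu'\to\nu$ with generalized rate $r(x)$. Then $r(x)G(\nu')=r(x')G(\nu)$.
\end{lemma}

\begin{proof}
A move involving no leader changes no factor of $G$, and its rate does not depend on $x$. In the other cases we list only the factors that change.

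If leader $i$ passes a site with parameter $h$, one passive position moves from arc $i$ to arc $i-1$. The claim is \eqref{eq:ratio} with $y=h$.

If leader $i$ changes sign at a wall with parameter $\kappa$, both the wall and $-P_i$ move from arc $i$ to arc $i-1$. The claim is
\[
 \frac{x_i+\kappa}{\zeta_i+\kappa}\cdot\frac{2\zeta_i}{x_i+\zeta_i}
 =\frac{x'_i+\kappa}{\zeta_{i-1}+\kappa}\cdot\frac{2\zeta_{i-1}}{x'_i+\zeta_{i-1}},
\]
where we rewrote the right side using \eqref{eq:ratio}.

If leaders $i$ and $j$ of opposite signs pass each other, their two middle factors and the gap between them change. Using \eqref{eq:ratio} again, the claim is
\[
 \frac{(x_i+x_j)(\zeta_i+\zeta_j)}{(x_i+\zeta_j)(\zeta_i+x_j)}
 =\frac{(x'_i+x'_j)(\zeta_{i-1}+\zeta_{j-1})}{(x'_i+\zeta_{j-1})(\zeta_{i-1}+x'_j)}.
\]
By \eqref{eq:dich}, the two sides of each displayed identity are either identical or both equal to $1$.
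\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:balance}]
\emph{Rank one.} Direct computation gives
\begin{gather*}
 (x+x')D(x)E(x')=D(x)+E(x'),\\
 (x-x')D(x)D(x')=D(x')-D(x),\qquad(x-x')E(x)E(x')=E(x')-E(x),\\
 (x+q)D(x)\frac1{\zeta+q}=\frac1{\zeta+q},\qquad(p+x)\big(E(x)f\big)(p)=f(p).
\end{gather*}
The second line implies (i). For $1\le s\le n$, let $A_s$ be $\mu_s$ times the value of $\Psi$ on the word with site $s$ deleted, computed by Definition~\ref{def:base}. Put $A_0=A_{n+1}=0$. The relations say that the bond $(s,s+1)$, for $0\le s\le n$, contributes $A_s-A_{s+1}$ to the right side of \eqref{eq:genbal} minus the left side. The first line covers opposite signs, the second covers equal signs, and the third covers a leader next to a zero or a wall. The sum telescopes to $0$.

\emph{Higher rank.} We keep all variables $x_1,\dots,x_m$ of $\nu$ independent, and set $x_i=h$ for $i\in J$ at the end. For a function $\varphi$ of the routing, let $\langle\varphi\rangle$ be the sum \eqref{eq:step} with $\varphi$ inserted in each term.

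The moves into $\mu$ are of two kinds. Those of the first kind correspond bijectively to the moves into $\nu$. Those of the second kind exchange $L$ with $L-1$ at positions $P_i,P_{i+1}$, where $i$ is blocked.

An unblocked leader takes part in exactly one move out of $\nu$, and a blocked leader in none. So $\out(\nu;x)$ equals $\sum_ix_i-\sum_{i\text{ blocked}}x_i$ plus terms independent of $x$. By Lemma~\ref{lem:gauge} and \eqref{eq:genbal} for $\nu$ at $x'$, the moves of the first kind contribute
\begin{equation}\label{eq:first}
 \Big\langle\out(\nu;x')+\sum_{i\text{ blocked}}(x'_i-x'_{i+1})\Big\rangle
 =\out(\nu;x)\widetilde\Psi(\mu)+\sum_{i\text{ blocked}}\langle x_i-x'_{i+1}\rangle.
\end{equation}

Fix a blocked $i$, and put $\eta=\zeta(-P_i)=\zeta(-P_{i+1})$. Arc $i$ contains no position, and the gap between leaders $i$ and $i+1$ has value $\zeta_i+\eta$. This gap and the two leaders contribute
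\[
 \frac{\zeta_{i+1}+\eta}{(x_i+\eta)(x_{i+1}+\eta)}
\]
to $G(\nu)$. Thus $G(\nu)$ does not involve $\zeta_i$. With the other $\zeta_j$ held fixed, it is symmetric in $x_i,x_{i+1}$.

Group the routings according to the values $\zeta_j$ with $j\ne i$, and write $u=\zeta_{i-1}$ and $v=\zeta_{i+1}$. Within a group the multiset $\{x'_i,x'_{i+1}\}$ is fixed, so $\Psi(\nu;x')$ is constant by (i) for $\nu$. Only the factors with indices $i,i+1$ in the first two products of \eqref{eq:step} vary. There are four cases.

\begin{itemize}
\item[(a)] $i,i+1\notin J$. For each $v\in\{u,x_i,x_{i+1}\}$, the varying factors sum to $\prod(w-v)^{-1}$, taken over the other two elements $w$ of this set. This proves (i) for $\mu$. Next, $x_{i+1}-x'_{i+1}$ vanishes unless $v=x_{i+1}$. In that case its product with the factor of index $i+1$ is $-1$, and the two values of $(x'_i-\zeta_i)^{-1}$ cancel. Hence
\[\langle x_i-x'_{i+1}\rangle=(x_i-x_{i+1})\widetilde\Psi(\mu).\]

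\item[(b)] $i\notin J$, $i+1\in J$. Here $x_i-x'_{i+1}=(x_i+h)-(\zeta_i+h)$. The second term clears the factor $(\zeta_i+h)^{-1}$, and its contribution then cancels as in (a). Hence
\[\langle x_i-x'_{i+1}\rangle=(x_i+h)\widetilde\Psi(\mu).\]

\item[(c)] $i\in J$, $i+1\notin J$. Now $x_i-x'_{i+1}$ vanishes unless $v=x_i$. In that case its product with the varying factors is $-(u+h)^{-1}$. Let $\mu'$ be $\mu$ with these two particles exchanged, together with their variables. For $\mu'$ the value $v=x_i$ is forced, and the varying factors sum to
\begin{equation}\label{eq:two}
 \sum_{\{\zeta,x'\}=\{u,x_{i+1}\}}\frac1{(x'-\zeta)(\zeta+h)}=\frac1{(u+h)(x_{i+1}+h)}.
\end{equation}
Hence $\langle x_i-x'_{i+1}\rangle=-(x_{i+1}+h)\widetilde\Psi(\mu')$.

\item[(d)] $i,i+1\in J$. Then $x'_{i+1}=x_i$, and the term is $0$.
\end{itemize}
Add the moves of the second kind to \eqref{eq:first}. They cancel the terms (c). The terms (b) complete $\out(\nu)$ to $\out(\mu)$, and the terms (a) give the sum over blocked leaders of $\mu$. This proves (ii).
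\end{proof}

\subsection{Weights on type $C$ multiline queues and the rank-one TASEP}\label{sec:end}

\begin{theorem}\label{thm:positive}
For every partition $\lambda$ and every $\mu\in\States(\lambda,n)$, we have $F_\mu\in\NN[\alpha^{-1},\beta^{-1}]$. If $\lambda$ is packed, then $F_\mu=(\alpha\beta)^{L-1}\Psi(\mu)$ under the specialization \eqref{eq:special}.
\end{theorem}

\begin{proof}
Let $\lambda$ be packed. Under \eqref{eq:special}, equation \eqref{eq:genbal} becomes \eqref{eq:balance}. So both $\Psi$ and $F$ are multiples of $\pi$, and it suffices to compare them at $\mu=\lambda$.

In rank one, $\Psi(\lambda)$ specializes to $1$ if $\lambda_n=0$ and to $\beta^{-n}$ otherwise. In the inductive step, $P_i=i$ and $J=\{k+1,\dots,m\}$ for some $1\le k<m$. All passive positions and all $-P_i$ lie in arc $m$, and $\zeta_m=x_m$. Therefore
\[
 G(\nu)=\frac{2x_m}{\prod_i(x_i+x_m)\prod_{j\text{ passive}}(x_m+y_j)}
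\]
for every routing, and this specializes to $(\alpha\beta)^{-1}$. Proposition~\ref{prop:balance}(i) gives $\Psi(\nu;x')=\Psi(\nu;x)$. By repeated use of \eqref{eq:two}, the remaining factors of \eqref{eq:step} sum to $\prod_{i=1}^m(x_i+h)^{-1}$, which specializes to $1$. Lemma~\ref{lem:normal} now gives $F_\lambda=(\alpha\beta)^{L-1}\Psi(\lambda)\ne0$, which proves the second claim.

By Proposition~\ref{prop:effective}, $F_\mu$ is then a Laurent polynomial with coefficients in $\NN$. By its definition it is a polynomial in $\alpha^{-1},\beta^{-1}$. This proves the first claim for packed $\lambda$. In particular $Z_{k,n}\in\NN[\alpha^{-1},\beta^{-1}]$.

A general $\lambda$ is obtained from a packed partition by repeating columns, and the two have the same chain. By Theorem~\ref{thm:formula}, each extra column of length $k$ multiplies $F_\mu$ by $Z_{k,n}$.
\end{proof}

\begin{corollary}\label{cor:weights}
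For every $\lambda$ there are functions $i,j\colon\MLQ_C(\lambda,n)\to\NN$ such that, for all $\alpha,\beta>0$,
\[
 \pi(\mu)=\frac1{Z_{\lambda'_1,n}\cdots Z_{\lambda'_L,n}}\sum_{\substack{M\in\MLQ_C(\lambda,n)\\ \proj(M)=\mu}}\alpha^{-i(M)}\beta^{-j(M)}.
\]
Moreover, each ratio $\pi(\mu)/\pi(\lambda)$ is a Laurent polynomial in $\alpha,\beta$ with nonnegative integer coefficients.
\end{corollary}

\begin{proof}
At $\alpha=\beta=1$ we have $a=b=0$. So the coefficients of $F_\mu$ sum to the number of $M\in\MLQ_C(\lambda,n)$ with $\proj(M)=\mu$, and the monomials of $F_\mu$ can be distributed among these queues. For the last claim we may assume that $\lambda$ is packed and apply Lemma~\ref{lem:normal}.
\end{proof}

For $\lambda=(1^n)$, every pair of sign vectors $(B,T)$ is an open row, and Theorem~\ref{thm:formula} is the two-line representation of Bryc and Zatitskii \cite{BZ}. In that case explicit functions $i,j$ are supplied by the weights of Duchi and Schaeffer \cite{DS}, transported to type $C$ rows in \cite{MVP}. In higher rank our proof gives their distribution on each fiber, but no preferred choice.

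\begin{question}
Is there a natural statistic on $\MLQ_C(\lambda,n)$ that realizes Corollary~\ref{cor:weights}? Does Theorem~\ref{thm:positive} extend, with a suitable normalization, to nonzero $t,\gamma,\delta$, as rhombic staircase tableaux \cite{CMW17} show it does in rank one?
\end{question}

\end{document}
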